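# A short proof of the affine–proper factorization theorem and of Nagata compactification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Temkin proved that every separated morphism of quasi-compact quasi-separated schemes is an affine morphism followed by a proper one. We give a short direct proof. The two difficult steps, finding finitely many charts and making their overlaps open, are done by explicit formulas. Both formulas come from one elementary lemma on partitions of unity. Nagata's compactification theorem follows in a few lines.

## 1. Introduction

We write qcqs for "quasi-compact and quasi-separated". We prove Temkin's decomposition theorem [Te, Theorem 1.1.3] in full generality.

**Theorem.** *A morphism $f:Y\to X$ of qcqs schemes is separated if and only if it factors as an affine morphism $Y\to Z$ followed by a proper morphism $Z\to X$.*

**Corollary (Nagata compactification).** *A separated morphism of finite type between qcqs schemes factors as an open immersion followed by a proper morphism.*

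### Known proofs

There are two known routes to the Theorem, both in [Te].

The first combines the Corollary with a relative form of Thomason's approximation theorem [TT, C.9], so it contains a full proof of Nagata's theorem [Na]. Such proofs were given by Deligne [De] (see Conrad [Co] and Vojta [Vo]), Lütkebohmert [Lü], Fujiwara–Kato [FK] and the Stacks Project [St, Tag 0F41].

The second develops the theory of relative Riemann–Zariski spaces. Temkin and Tyomkin [TeTy] extended it to algebraic spaces.

### What is new

The statement is Temkin's. The contribution here is a direct proof of each of the two main steps.

* **Finitely many charts (Proposition 2).** In [Te] this step uses two topological spaces of valuations, Huber's quasi-compactness theorem, primary specializations, and the theorem that affinoid domains form a basis (§§3.1 and 3.3 there). We write down a finite list of charts, formula (2) below.
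* **Open overlaps (Proposition 4).** In [Te] this step uses models of open sets of valuations, a composition theorem for blow-ups and a Chow lemma (§§3.4 and 3.5 there). Its counterparts on the first route are Deligne's elimination of indeterminacy [Vo, Theorem 2.4] and Raynaud–Gruson flattening [RG]. We write down the module to be blown up, formula (3) below.

The resulting proof uses none of the results just listed. It needs no topology on valuations, no limits of schemes, and no reduction to the Noetherian or finite type case. The other results of [Te], such as the stable modification theorem, are neither used nor reproved.

### What is borrowed

The plan of covering all valuations by charts and gluing after blow-ups is Nagata's. The closed graph condition (G) below is the quasi-domination of Nagata and Deligne, in the form used in [Te, §3.3]. The blow-ups $P_E$ and their extension property come from [Te, §3.4]. The gluing in Proposition 5 follows the pattern of [Vo, Proposition 2.8] and [Te, Theorem 3.5.1]. Lemma 6 is a standard refinement of the valuative criterion. Everything we need from these sources is proved below.

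Besides basic properties of schemes and of Proj, we use three textbook facts.

* **Valuative criterion.** A separated morphism of finite type is proper if and only if it has the lifting property for all valuation rings [St, Tag 01KF].
* **Extension of submodules.** Let $\mathcal F$ be a quasi-coherent module on a qcqs scheme, and let $O$ be a quasi-compact open subset. Every quasi-coherent submodule of finite type of $\mathcal F|_O$ is the restriction of such a submodule of $\mathcal F$ [EGA, 6.9.7].
* **Valuation rings.** Every local subring of a field is dominated by a valuation ring of that field. In particular, valuation rings extend along field extensions. If $R$ is a valuation ring of $L$, the preimage in $R$ of a valuation ring of its residue field is a valuation ring of $L$ [Ma, §10].

## 2. Patches and partitions of unity

Affine morphisms and proper morphisms are separated, which gives one direction of the Theorem. From now on, $f:Y\to X$ is a separated morphism of qcqs schemes. Unlabelled products are over $X$.

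**Definition.** A *patch* is a separated $X$-scheme $P$ of finite type, together with an open subscheme $Y_P\subset Y$ and an affine $X$-morphism $g_P:Y_P\to P$, such that:

* **(D)** the map $\mathcal O_P\to\mathcal B_P:=(g_P)_*\mathcal O_{Y_P}$ is injective;
* **(G)** the graph $Y_P\to Y\times P$ is a closed immersion.

A *test* is a valuation ring $R$ with fraction field $K$, together with morphisms $\operatorname{Spec}K\to Y$ and $\operatorname{Spec}R\to X$ that form a commutative square with $f$. We allow $R=K$. A patch $P$ *catches* the test if $\operatorname{Spec}K$ maps into $Y_P$ and the composite $\operatorname{Spec}K\to P$ extends to an $X$-morphism $\operatorname{Spec}R\to P$.

We will find finitely many patches that together catch all tests, and merge them into one patch. That patch will be $Z$.

If rings $B$ and $C$ map to a third ring, $BC$ denotes the subring generated by their images.

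**Lemma 1.** *Let $\operatorname{Spec}B'\subset\operatorname{Spec}B$ be an open immersion. Let $C'\to B'$ be a ring map with $B'=BC'$, and let $T\subset B'$ be finite. Then there is a finite set $S\subset B$ such that*
$$1\in\sum_{s\in S}sC'\quad\text{in }B',$$
*and, for each $s\in S$, the open set $D(s)$ lies in $\operatorname{Spec}B'$ and $sT$ lies in the image of $B$.*

*Proof.* Write $\operatorname{Spec}B'$ as a finite union of principal open sets $D(u)$ of $\operatorname{Spec}B$. Since $B_u=B'_u$, after replacing each $u$ by a power we may assume that $uT$ lies in the image of $B$. These elements generate the unit ideal of $B'=BC'$. Hence $1=\sum_k u_kb_kc_k$, where each $u_k$ is one of them, $b_k\in B$ and $c_k\in C'$. Take $S=\{u_kb_k\}_k$. ∎

## 3. Finitely many patches suffice

**Proposition 2.** *There are finitely many patches such that every test is caught by one of them.*

*Proof.* Cover $X$ by finitely many affine opens $X'$. In any test, $\operatorname{Spec}R$ maps into one of them. A patch for $f^{-1}(X')\to X'$ is also a patch for $f$. So we may assume $X=\operatorname{Spec}A$.

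Cover $Y$ by finitely many affine opens $U_i=\operatorname{Spec}B_i$. Since $Y$ is separated, $U_i\cap U_j$ is affine with ring $B_{ij}=B_iB_j$. This ring is finitely generated over $B_j$, because $U_i\cap U_j$ is open in $U_j$. So we can fix finite sets $G_i\subset B_i$ containing $1$, and by Lemma 1 finite sets $S_{ij}\subset B_i$, such that for all $i,j$
$$B_{ij}=B_j[G_i],\qquad 1\in\sum_{s\in S_{ij}}sB_j\ \text{ in }B_{ij},\qquad D(s)\subset U_i\cap U_j\ \text{ for }s\in S_{ij}.\tag{1}$$

*Choosing a chart.* Take a test, and let $y\in Y$ be the image of $\operatorname{Spec}K$. For a function $b$ defined near $y$, let $|b|$ be the value of its image in $K$. We write values multiplicatively, so $|b|\le1$ means that the image lies in $R$.

For each $j$ with $y\in U_j$, choose $e_j\in G_j$ of **largest** value. Then $|e_j|\ge1$. Among these indices choose $i$ with $|e_i|$ **smallest**, and put $e=e_i$.

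Let $J$ be the set of all indices $j$ for which some $s_j\in S_{ij}$ satisfies $|es_j|>1$, and choose such an $s_j$ for each $j\in J$. If $j\in J$, then $y\in D(s_j)\subset U_j$. So $e_j$ is defined, and $|e|\le|e_j|$.

Starting from $U_i$, first invert $e$ and the $s_j$, and then invert the $e_j$, for $j\in J$. This gives an affine open neighbourhood $W$ of $y$. Let $C\subset\mathcal O(W)$ be the $A$-subalgebra generated by
$$\frac ae\ \ (a\in G_i),\qquad es\ \ (j\notin J,\ s\in S_{ij}),\qquad \frac1{es_j},\ \ \frac e{e_j}\ \ (j\in J).\tag{2}$$
Every generator has value at most $1$, so $C\to K$ lands in $R$. The pair $(W,C)$ is determined by $i$, $e$, $J$ and $(s_j,e_j)_{j\in J}$, so only finitely many pairs occur as the test varies. It remains to show that $W\to\operatorname{Spec}C$ is a patch. Only (G) needs proof.

*The graph is closed.* We must show that $\mathcal O(W\cap U_j)=CB_j$ for every $j$.

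The ring $CB_i$ contains $1/e$. For $j\in J$ it also contains $1/s_j=e\cdot(es_j)^{-1}$ and $1/e_j=e^{-1}\cdot(e/e_j)$. Hence $\mathcal O(W)=CB_i$. Using separatedness, then (1), and then $G_i\subset eC$, we get for every $j$
$$\mathcal O(W\cap U_j)=CB_iB_j=CB_j[G_i]=CB_j[e].$$
So it suffices to show that $e\in CB_j$. If $j\in J$, then $e=(e/e_j)\,e_j\in CB_j$. If $j\notin J$, then (1) gives $e\in\sum_{s\in S_{ij}}(es)B_j\subset CB_j$. ∎

**Example.** Let $Y=\operatorname{Spec}k[u,v]\setminus\{0\}=D(u)\cup D(v)$ over a field $k$. Take $G_1=\{1,1/u\}$, $G_2=\{1,1/v\}$, $S_{12}=\{v\}$, $S_{21}=\{u\}$ and $S_{ii}=\{1\}$. Choose $e_j=1$ whenever possible. Then (2) gives the rings
$$k[1/u,v],\quad k[u,1/v],\quad k[1/u,1/v],\quad k[u,v/u],\quad k[v,u/v].$$
These are the five standard charts of the blow-up of $\mathbf P^1\times\mathbf P^1$ at the origin. In general the charts must be blown up before they can be glued.

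## 4. Operations on patches

**Order.** Write $N\le P$ if $Y_N\subset Y_P$ and there is an $X$-morphism $p:N\to P$ with $p\circ g_N=g_P|_{Y_N}$. Such a $p$ is unique. Indeed, the equalizer of two of them is a closed subscheme of $N$ through which $g_N$ factors, so it equals $N$ by (D). In particular, if $N\le P\le N$, the two patches are canonically isomorphic, and we write $N=P$.

**Open subpatches.** A quasi-compact open subscheme $O\subset P$ is a patch with $Y_O=g_P^{-1}(O)$. When we say that a patch is *open in $P$*, we always mean that it is of this form.

**Meets.** Let $P$ and $Q$ be patches. The composite
$$Y_P\cap Y_Q\to Y_P\times Y_Q\to P\times Q$$
is affine, since the first arrow is a closed immersion by separatedness of $f$. Let $P\wedge Q\subset P\times Q$ be its schematic image. This is a patch with $Y_{P\wedge Q}=Y_P\cap Y_Q$. Condition (G) holds because $Y_P\cap Y_Q\to Y\times P\times Q$ is the fibre product over $Y$ of the two graphs.

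If $N\le P$ and $N\le Q$, then $N\to P\times Q$ factors through $P\wedge Q$, by (D) for $N$. So $P\wedge Q$ is the greatest lower bound of $P$ and $Q$. In particular, $\wedge$ is associative and commutative, and $N\wedge P=N$ when $N\le P$.

**Blow-ups.** Let $E\subset\mathcal B_P$ be a quasi-coherent $\mathcal O_P$-submodule of finite type containing $1$. Put
$$P_E=\operatorname{Proj}\bigoplus_{n\ge0}E^n\tau^n,$$
where $\tau$ is a variable, $E^0=\mathcal O_P$, and the powers of $E$ are taken in $\mathcal B_P$. The morphism $P_E\to P$ is proper. The graded algebra is a subalgebra of $\mathcal B_P[\tau]$ containing $\tau$, so we get a morphism $Y_P=\operatorname{Proj}\mathcal B_P[\tau]\to P_E$.

Consider an affine open $\operatorname{Spec}C\subset P$ with preimage $\operatorname{Spec}B\subset Y_P$, and view $E$ as a submodule of $B$. For $e\in E$, the *$e$-chart* $D_+(e\tau)$ has preimage $D(e)\subset\operatorname{Spec}B$. Since localization is exact, the ring of this chart is the subring
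$$C[E/e]\subset B_e.$$
As $e$ runs through any set of generators of $E$, these charts cover the part of $P_E$ over $\operatorname{Spec}C$. Thus $Y_P\to P_E$ is affine and satisfies (D). It satisfies (G) because $P$ does and $P_E\to P$ is separated. So $P_E$ is a patch, with $Y_{P_E}=Y_P$.

A *tower over $P$* is a patch obtained from $P$ by finitely many successive blow-ups of this kind. By the valuative criterion, a tower over $P$ catches every test that $P$ catches.

**Lemma 3.** *Let $N\le P$, with morphism $p:N\to P$.*

*(a) If $O$ is open in $P$, then $N\wedge O=p^{-1}(O)$, which is open in $N$.*

*(b) $N\wedge P_E=N_F$, where $F$ is the image of $p^*E\to\mathcal B_N$. Hence, if $P'$ is a tower over $P$, then $N\wedge P'$ is a tower over $N$.*

*(c) If $N$ is open in $P$, then every tower over $N$ equals $N\wedge P'$ for some tower $P'$ over $P$.*

*(d) If $N$ is covered by finitely many open subpatches $N_a$, each of which is open in $P$, then $N$ is open in $P$.*

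*Proof.* (a) By uniqueness of morphisms, $p^{-1}(O)$ is the greatest lower bound of $N$ and $O$.

(b) The surjection $\bigoplus p^*(E^n)\to\bigoplus F^n$ makes $N_F$ a closed subscheme of $N\times_PP_E$, hence of $N\times P_E$. This is compatible with the maps from $Y_N$. By (D), $N_F$ is the schematic image of $Y_N$. The claim about towers follows by induction.

(c) Given a blow-up $N_F$, extend $F$ to a quasi-coherent submodule of finite type of $\mathcal B_P$, and add $\mathcal O_P$ to it. Call the result $E$. Then $N_F=N\wedge P_E$ by (b), and this is open in $P_E$ by (a). Now repeat with the next blow-up.

(d) Let $O\subset P$ be the union of the open subpatches $p(N_a)$. Then $N\le O$ and $Y_O=Y_N$. The inverse isomorphisms $p(N_a)\to N_a\subset N$ agree on overlaps, by uniqueness of morphisms. They glue to give $O\le N$. ∎

## 5. Merging two patches

**Proposition 4.** *If $N\le P$, there is a tower $P'$ over $P$ such that $N\wedge P'$ is open in $P'$.*

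*Proof.* First suppose that $P=\operatorname{Spec}C$ and $N=\operatorname{Spec}C'$ are affine. Write $Y_P=\operatorname{Spec}B$ and $Y_N=\operatorname{Spec}B'$. Since $Y_P\times_PN$ is a subscheme of $Y\times N$, condition (G) shows that $Y_N\to Y_P\times_PN$ is a closed immersion. That is, $B'=BC'$.

Let $T$ be a finite set of generators of the $C$-algebra $C'$, and take $S\subset B$ from Lemma 1. For $s\in S$ and $t\in T$, choose $b_{s,t}\in B$ with image $st$ in $B'$. Put
$$E=C\cdot1+\sum_{s}C\,s+\sum_{s,t}C\,b_{s,t}\ \subset B.\tag{3}$$
By Lemma 3(b), $N\wedge P_E=N_F$, where $F\subset B'$ is the $C'$-module generated by the image of $E$. Both $1$ and the elements $st$ lie in $\sum_s sC'$. So $S$ generates $F$, and the $s$-charts with $s\in S$ cover $N_F$.

For $s\in S$ we have $B_s=B'_s$. The subring $C[E/s]$ contains $b_{s,t}/s=t$ for every $t\in T$, so
$$C[E/s]=C'[F/s].$$
Thus the $s$-chart of $N_F$ and the $s$-chart of $P_E$ are the same patch. By Lemma 3(d), $N_F$ is open in $P_E$.

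In general, cover $N$ by affine opens $N_1,\dots,N_m$ that map into affine opens $P_1,\dots,P_m$ of $P$. By the affine case and Lemma 3(c), there are towers $P^a$ over $P$ such that $N_a\wedge P^a$ is open in $P_a\wedge P^a$, and hence in $P^a$. By Lemma 3(b), $P'=P^1\wedge\dots\wedge P^m$ is a tower over $P$. By Lemma 3(a), the patches $N_a\wedge P'$ are open in $P'$ and form an open cover of $N\wedge P'$. Apply Lemma 3(d). ∎

**Proposition 5.** *For any patches $P$ and $Q$, there is a patch $Z$ that catches every test caught by $P$ or by $Q$.*

*Proof.* Apply Proposition 4 to $P\wedge Q\le P$. After replacing $P$ by a tower over it, we may assume that $O=P\wedge Q$ is open in $P$.

Next apply Proposition 4 to $O\le Q$. We get a tower $Q'$ over $Q$ such that $O'=O\wedge Q'=P\wedge Q'$ is open in $Q'$. By Lemma 3(b), $O'$ is a tower over $O$. By Lemma 3(c) and (a), $O'$ is therefore open in some tower $P'$ over $P$. Moreover
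$$O'\le P'\wedge Q'\le P\wedge Q'=O',$$
so $O'=P'\wedge Q'$.

Glue $P'$ and $Q'$ along $O'$. The result $Z$ is of finite type over $X$. It is separated over $X$ because $P'$ and $Q'$ are, and $O'\to P'\times Q'$ is a closed immersion.

The maps $g_{P'}$ and $g_{Q'}$ agree on $Y_{P'}\cap Y_{Q'}=Y_{O'}$, so they glue to a morphism $g_Z:Y_{P'}\cup Y_{Q'}\to Z$. Under each of them the preimage of $O'$ is exactly $Y_{O'}$. Hence $g_Z^{-1}(P')=Y_{P'}$ and $g_Z^{-1}(Q')=Y_{Q'}$. Affineness, (D) and (G) are local on $Z$, so $Z$ is a patch. The towers $P'$ and $Q'$ are open in $Z$, so $Z$ catches the required tests. ∎

## 6. End of the proof

**Lemma 6.** *If a patch $Z$ catches every test, then $Y_Z=Y$ and $Z\to X$ is proper.*

*Proof.* The tests with $R=K=k(y)$ show that $Y_Z=Y$. For properness we may assume $X=\operatorname{Spec}A$. Let $z\in Z$, and let $V$ be a valuation ring of $k(z)$ containing the image of $A$. By the valuative criterion, it suffices to extend $\operatorname{Spec}k(z)\to Z$ to $\operatorname{Spec}V$. (For a valuation ring of a larger field, intersect it with $k(z)$.)

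By (D), the ring $(\mathcal B_Z)_z$ is nonzero, so it maps to some field $L$. This gives a morphism $\operatorname{Spec}L\to Y$ and a compatible map $\mathcal O_{Z,z}\to L$. Choose a valuation ring $R_1$ of $L$ dominating the image of $\mathcal O_{Z,z}$. Its residue field $k_1$ contains $k(z)$. Choose a valuation ring $V_1$ of $k_1$ with $V_1\cap k(z)=V$, and let $R\subset R_1$ be the preimage of $V_1$.

Then $R$ is a valuation ring of $L$ containing the image of $A$, so it defines a test. As $Z$ catches this test, we get a morphism $\operatorname{Spec}R\to Z$, which factors through some affine open $\operatorname{Spec}C\subset Z$. Since $Z$ is separated, its restriction to $\operatorname{Spec}R_1$ is the morphism given by $\mathcal O_{Z,z}\to R_1$. Hence $z\in\operatorname{Spec}C$, and the map $C\to k(z)\subset k_1$ factors through $R$. Its image therefore lies in $V_1\cap k(z)=V$. This is the required extension. ∎

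**Proof of the Theorem.** Take the finitely many patches of Proposition 2 and merge them one at a time by Proposition 5. The resulting patch $Z$ catches every test. By Lemma 6, the affine morphism $g_Z$ is defined on all of $Y$, and $Z\to X$ is proper. ∎

**Proof of the Corollary.** Take $Z$ as above. If $f$ is of finite type, then $\mathcal B_Z$ is an $\mathcal O_Z$-algebra of finite type. On each member of a finite affine cover of $Z$, choose a finitely generated submodule that generates this algebra. Extend these submodules to $Z$, and let $E$ be the sum of the extensions and $\mathcal O_Z$. Over an affine open $\operatorname{Spec}C\subset Z$ with preimage $\operatorname{Spec}B\subset Y$, the $1$-chart of $Z_E$ has ring $C[E]=B$. So $Y\to Z_E$ is an open immersion, and $Z_E$ is proper over $X$. ∎
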